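# Quantum symmetries of Cartesian products and of coset graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a quantum version of the Sabidussi–Vizing theorem. Every quantum isomorphism between connected graphs decomposes along the Cartesian prime factors, except that the factors $K_2$ must be kept together as one hypercube. This determines the quantum automorphism group of every connected graph from its prime factors, and it shows that prime factorization is unique up to quantum isomorphism. We also determine the quantum automorphism groups of the coset graphs of all binary linear codes of minimum distance at least 5, and of the halved coset graphs of all even codes of minimum distance at least 10. These results extend Gromada's theorems on Hamming graphs, folded cubes and halved cubes.

## 1. Introduction

All graphs are finite, simple and connected. A *magic unitary* is a matrix of projections in a unital C\*-algebra whose rows and columns sum to 1. Let $\mathcal A(X,Y)$ be the universal C\*-algebra generated by a magic unitary $u=(u_{xa})_{x\in X,a\in Y}$ with $A_Xu=uA_Y$, where $A$ denotes the adjacency matrix.

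The graphs $X$ and $Y$ are *quantum isomorphic* if $\mathcal A(X,Y)\ne0$ [LMR]. The quantum automorphism group is defined by $C(\operatorname{Aut}^+X)=\mathcal A(X,X)$ [Ban], and $X$ *has quantum symmetry* if this algebra is noncommutative. Tensor products of these algebras are maximal.

### Previous results

Banica, Bichon and Collins [BBC] proved that $\operatorname{Aut}^+Q_n=O_n^{-1}$ for the hypercube. Gromada [G], extending results of Schmidt [S1, S2], proved:

- (a) $\operatorname{Aut}^+(\frac12Q_n)=SO_n^{-1}$ for the halved cube, $n\ne2,4$;
- (b) $\operatorname{Aut}^+(FQ_n)=PO_n^{-1}$ for the folded cube, $n\ne2,4$;
- (c) $\operatorname{Aut}^+(K_m^{\square n})=S_m^+\wr S_n$ for the Hamming graph, $m\ge3$.

Here $G\wr S_n$ is the non-free wreath product of [G], with algebra $C(G)^{\otimes n}\otimes C(S_n)$.

For general Cartesian products, the best results I know are the following two.

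- The inclusion $(\operatorname{Aut}^+X)\wr S_n\subseteq\operatorname{Aut}^+(X^{\square n})$ always holds [G].
- The equality $\operatorname{Aut}^+(X\square Y)=\operatorname{Aut}^+X\times\operatorname{Aut}^+Y$ holds for regular graphs whose eigenvalue differences have only 0 in common [BB, Theorem 4.1].

The spectral condition excludes $X=Y$. Banica and Bichon [BB, §5] raise the problems of computing $\operatorname{Aut}^+(X\square X)$ and of deciding when it is classical. Even the prism over the octahedron is left undetermined in the table of [Sch]. The "quantum Sabidussi theorem" of [ADKRZ] concerns the lexicographic product.

### New results

A graph other than $K_1$ is *prime* if it is not a Cartesian product of two smaller graphs. By the Sabidussi–Vizing theorem, every connected graph has a unique prime factorization [HIK]. We collect the factors $K_2$ into a hypercube, with $Q_0=K_1$.

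**Theorem A.** *Let $X=X_0\square X_1\square\cdots\square X_n$ and $Y=Y_0\square Y_1\square\cdots\square Y_m$, where $X_0=Q_k$, $Y_0=Q_l$, and all other factors are prime and different from $K_2$. Then $\mathcal A(X,Y)=0$ unless $k=l$ and $n=m$. If $k=l$ and $n=m$, then, with the convention $\sigma(0)=0$, the map*
$$\Phi\colon\mathcal A(X,Y)\to\bigoplus_{\sigma\in S_n}\bigotimes_{i=0}^n\mathcal A(X_i,Y_{\sigma(i)}),\qquad u_{xa}\mapsto\Big(\bigotimes_{i=0}^n u_{x_i,a_{\sigma(i)}}\Big)_\sigma$$
*is an isomorphism.*

No regularity, transitivity or spectral hypothesis is needed.

**Corollary.**

1. *If $Z_1,\dots,Z_r\ne K_2$ are prime and pairwise not quantum isomorphic, then*
$$\operatorname{Aut}^+\big(Q_k\square Z_1^{\square n_1}\square\cdots\square Z_r^{\square n_r}\big)\cong O_k^{-1}\times\prod_{t=1}^r(\operatorname{Aut}^+Z_t)\wr S_{n_t}.$$
2. *Two graphs are quantum isomorphic if and only if there is a bijection between their prime factors under which corresponding factors are quantum isomorphic. In particular, primality is invariant under quantum isomorphism.*
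3. *A graph has quantum symmetry if and only if $K_2$ occurs at least twice as a factor, or some prime factor has quantum symmetry, or two prime factors are quantum isomorphic but not isomorphic.*

Gromada's result (c) is the case $k=0$, $r=1$, $Z_1=K_m$ of part 1. By part 3, $X\square X$ has no quantum symmetry exactly when $X$ has none and $K_2$ is not a factor of $X$. This answers the question of [BB] for Cartesian squares of connected graphs.

We next extend (a) and (b). Let $\mathcal C\le\mathbb F_2^n$ be a linear code with minimum distance $d(\mathcal C)$, where $d(0)=\infty$. Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis. The *coset graph* $Q_n/\mathcal C$ is the Cayley graph of $\mathbb F_2^n/\mathcal C$ with generators $\epsilon_i$. If $\mathcal C$ lies in the even-weight subspace $E_n$, the *halved coset graph* $\frac12Q_n/\mathcal C$ is the Cayley graph of $E_n/\mathcal C$ with generators $\epsilon_i+\epsilon_j$, $i\ne j$.

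The algebra $C(O_n^{-1})$ is universally generated by an orthogonal matrix $v$ with self-adjoint entries. Two distinct entries anticommute if they share a row or column, and commute otherwise. The subgroup $SO_n^{-1}$ is defined by requiring the permanent $\operatorname{per}v$ to be 1.

Put two coordinates $i,j$ in the same *block* if $c_i=c_j$ for all $c\in\mathcal C$. Let $I(j)$ be the block of $j$, and let $n_1,\dots,n_r$ be the block sizes. Let $\Pi$ be the group of permutations of the blocks induced by $\operatorname{Aut}\mathcal C\le S_n$. Define the quantum subgroup
$$N_{\mathcal C}^{-1}=(O_{n_1}^{-1}\times\cdots\times O_{n_r}^{-1})\rtimes\Pi\ \subseteq\ O_n^{-1}$$
of block-monomial matrices by
$$C(N_{\mathcal C}^{-1})=\bigoplus_{\pi\in\Pi}C(O_n^{-1})\big/\big\langle v_{ij}: i\notin\pi I(j)\big\rangle .$$
Let $SN_{\mathcal C}^{-1}$ be its subgroup defined by $\operatorname{per}v=1$.

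The *bidegree* of a monomial $v_{i_1j_1}\cdots v_{i_sj_s}$ is $(\sum_t\epsilon_{i_t},\sum_t\epsilon_{j_t})$. For $G=N_{\mathcal C}^{-1}$ or $SN_{\mathcal C}^{-1}$, let $\mathcal O(G/\mathcal C)\subseteq C(G)$ be the span of the monomials with bidegree in $\mathcal C^\perp\times\mathcal C^\perp$. We will see that this is a Hopf \*-subalgebra, so it defines a quotient quantum group $G/\mathcal C$.

**Theorem B.** *Let $n\ge5$.*

1. *If $d(\mathcal C)\ge5$, then $\operatorname{Aut}^+(Q_n/\mathcal C)\cong N_{\mathcal C}^{-1}/\mathcal C$.*
2. *If $\mathcal C\le E_n$ and $d(\mathcal C)\ge10$, then $\operatorname{Aut}^+(\frac12Q_n/\mathcal C)\cong SN_{\mathcal C}^{-1}/\mathcal C$.*

*In both cases the graph has quantum symmetry if and only if $\mathcal C^\perp$ contains a word of weight 2.*

For the repetition code, part 1 is (b). For the zero code, the two parts are the theorem of [BBC] and (a), and these two known cases are inputs to our proof. The proof of Theorem A uses none of (a)–(c).

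## 2. Preliminaries

An edge of a Cartesian product has *direction* $i$ if it changes coordinate $i$. We use two classical theorems.

**Feder's theorem** ([Fe]; see also [HIK]). Write $xy\mathrel\Theta zw$ for edges with $d(x,z)-d(y,z)\ne d(x,w)-d(y,w)$. Write $xy\mathrel\tau yz$ if $x,z$ are distinct and nonadjacent and $y$ is their only common neighbour. Two edges have the same direction in the prime factorization if and only if they are equivalent under the equivalence relation generated by $\Theta$ and $\tau$.

**Foldes' theorem** [Fo]. A connected graph is a hypercube if and only if it is bipartite and any two vertices at distance $r$ are joined by exactly $r!$ geodesics.

Let $u$ be a magic unitary with $A_Xu=uA_Y$. For a scalar matrix $T$ indexed by $Y$, put $\widetilde T=uTu^*$. This map is a \*-homomorphism, and
$$\widetilde T(x,z)=\sum_{a,b}T(a,b)\,u_{xa}u_{zb},\qquad u_{xa}\widetilde T(x,z)u_{zb}=T(a,b)\,u_{xa}u_{zb}.\tag{1}$$

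Call scalar matrices $R$ on $X$ and $T$ on $Y$ *matched* if $\widetilde T=R$. By (1), this is equivalent to
$$u_{xa}u_{zb}\ne0\ \Longrightarrow\ R(x,z)=T(a,b).$$
Hence matched pairs are closed under matrix products and under entrywise functions of several matrices. This is the standard coherent-algebra argument of [LMR]. In particular, the walk counts, the distance matrices $D_X,D_Y$ and the Laplacians $L_X,L_Y$ are matched.

## 3. The direction of the image of an edge

In this section fix any decomposition $Y=F_1\square F_2$, allowing trivial factors. Write $A_Y=A_1+A_2$ according to the two directions.

We attach to each edge of $X$ an operator which, for a classical isomorphism, says whether the image edge has direction 1. In general this operator is not a projection. We show that it is a central projection on every prime factor other than $K_2$.

Put
$$p^x_s=\sum_{a:\,a_1=s}u_{xa},\qquad q^x_t=\sum_{a:\,a_2=t}u_{xa},$$
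$$P(x,z)=\sum_tq^x_tq^z_t,\qquad P'(x,z)=\sum_sp^x_sp^z_s.$$
Call $(x,z)$ *axial* if $u_{xa}u_{zb}\ne0$ implies that $a,b$ differ in exactly one of their two coordinates. Every edge is axial. Moreover, $\widetilde A_1(x,y)=P(x,y)$ if $x\sim y$, and $\widetilde A_1(x,y)=0$ otherwise.

**Lemma 1.** *If $(x,z)$ is axial, then $P(x,z)+P'(x,z)=1$ and $1-2P(x,z)$ is unitary. Consequently, if $P(x,z)$ is a convex combination with positive weights of operators $P(x',z')$ of axial pairs, then all these operators equal $P(x,z)$.*

*Proof.* Write $P=P(x,z)$ and $P'=P'(x,z)$. Axiality gives $P+P'=\sum_{a,b}u_{xa}u_{zb}=1$, so
$$1=(PP^*+P'P'^*)+(PP'^*+P'P^*).$$
Consider the blocks $u_{xa}(\cdot)u_{xc}$ of this identity.

If $a,c$ differ in both coordinates, the blocks of $1$, $PP^*$ and $P'P'^*$ vanish. Hence so does the block of $PP'^*+P'P^*$.

Suppose instead that $a,c$ agree in some coordinate. We have $u_{xa}PP'^*u_{xc}=u_{xa}u_{zb}u_{xc}$ with $b=(c_1,a_2)$. This vanishes, because $b\in\{a,c\}$. The same holds for $P'P^*$.

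Thus $PP'^*+P'P^*=0$, so $(P'-P)(P'-P)^*=1$. Exchanging $x$ and $z$ gives $(P'-P)^*(P'-P)=1$. The last assertion holds because unitaries are extreme points of the unit ball. ∎

Call an edge $xy$ *sharp* if $P(x,y)^2=P(x,y)$.

**Lemma 2.** *If $xy$ is sharp, then $P=P(x,y)=P(y,x)$ is a projection commuting with all $u_{xa}$ and $u_{ya}$. Moreover,*
$$P\,(q^x_t-q^y_t)=0,\qquad(1-P)(p^x_s-p^y_s)=0.\tag{2}$$

*Proof.* The unitary $1-2P$ squares to 1, so it is self-adjoint. Thus $P=P^*=P(y,x)$.

By definition, $q^x_tP=Pq^y_t$. Therefore $q^x_tP=q^x_tP^2=Pq^y_tP$ is self-adjoint. So $P$ commutes with $q^x_t$, and $Pq^x_t=Pq^y_t$. The same argument applies to $P'=1-P$ and $p^x_s$. Finally, $u_{x,(s,t)}=p^x_sq^x_t$, and the situation is symmetric in $x$ and $y$. ∎

**Lemma 3.** *If $xy$ is sharp, then every edge $\Theta$-related to it is sharp, with the same projection.*

*Proof.* Put $P=P(x,y)$ and $\xi(z)=d(x,z)-d(y,z)\in\{0,\pm1\}$. Write $D_Y=D_1+D_2$, where $D_j(a,b)=d_{F_j}(a_j,b_j)$. Then
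$$\widetilde D_1(x,z)-\widetilde D_1(y,z)=\sum_{s,s'}d_{F_1}(s,s')\,(p^x_s-p^y_s)\,p^z_{s'}.$$
By (2), this difference is annihilated on the left by $1-P$. The corresponding difference for $D_2$ is annihilated on the left by $P$. The two differences sum to $\xi(z)$. Hence
$$\widetilde D_1(x,z)-\widetilde D_1(y,z)=\xi(z)P\qquad(z\in X).\tag{3}$$

Write $L_Y=L_1+L_2$, where $L_1=L_{F_1}\otimes1$ and $L_2=1\otimes L_{F_2}$. Laplacians annihilate constants, so $D_1L_2=D_2L_1=0$. Thus $D_1L_Y=D_YL_1$, and therefore
$$\widetilde D_1L_X=D_X\widetilde L_1.\tag{4}$$

The off-diagonal entries of $\widetilde L_1$ are those of $-\widetilde A_1$. Its column sums vanish, because those of $L_1$ do. Hence $\widetilde L_1(w,w)=\sum_{z\sim w}P(z,w)$. Subtracting the $(y,w)$ entry of (4) from the $(x,w)$ entry and using (3), we get
$$\sum_{z\sim w}\big(\xi(w)-\xi(z)\big)\,P=\sum_{z\sim w}\big(\xi(w)-\xi(z)\big)\,P(z,w).\tag{5}$$

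Let $z_0w\mathrel\Theta xy$, so that $\xi(z_0)\ne\xi(w)$. Name the endpoints so that $\xi(w)=\pm1$. Then all nonzero coefficients in (5) have the same sign, and the coefficient of $z_0$ is nonzero. Lemma 1 gives $P(z_0,w)=P$. ∎

The next lemma produces sharp edges.

**Lemma 4.** *Let $x\ne z$ be joined by a walk of length $k\ge2$. Suppose that, whenever $u_{xa}u_{zb}\ne0$, each walk of length $k$ from $a$ to $b$ uses only one of the two directions. Then all edges of all walks of length $k$ from $x$ to $z$ are sharp, with the same projection.*

*Proof.* Let $N=A_X^k(x,z)>0$. If $u_{xa}u_{zb}\ne0$, then $a\ne b$ and $A_Y^k(a,b)=N$. So $a,b$ differ in exactly one coordinate, and all $N$ walks use that direction. In particular, $(x,z)$ is axial.

Let $T$ be any product of $k$ matrices from $\{A_Y,A_1\}$ with at least one factor $A_1$. For $a,b$ as above, $T(a,b)$ equals $N$ if $a_2=b_2$ and 0 otherwise. Thus $\widetilde T(x,z)=NP(x,z)$.

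Taking $T=A_Y^{r-1}A_1A_Y^{k-r}$ gives
$$NP(x,z)=\sum_{x=y_0\sim\cdots\sim y_k=z}P(y_{r-1},y_r)\qquad(1\le r\le k).$$
By Lemma 1, every summand equals $P(x,z)$. Taking $T=A_1^2A_Y^{k-2}$ now gives $NP(x,z)=NP(x,z)^2$. ∎

To apply Lemma 4, we look for a place where a graph first differs from a hypercube. For $r=d(x,z)$, let $\alpha$ and $\kappa$ be the numbers of neighbours of $z$ at distance $r$ and $r-1$ from $x$, respectively. Define the *defect*
$$\delta(x,z)=(\alpha,\ \kappa-r)\in\mathbb Z^2.$$
It vanishes on the diagonal and is additive over Cartesian factors.

If $\delta$ vanishes identically, the graph is bipartite and, by induction on $r$, vertices at distance $r$ are joined by $r!$ geodesics. By Foldes' theorem, $\delta$ therefore vanishes identically exactly on hypercubes.

Call $(x,z)$ *critical* if $\delta(x,z)\ne0$, but $\delta(x,y)=0$ for all $y\ne z$ on geodesics from $x$ to $z$.

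Both the defect and criticality are matched. To see this, let $\Delta_r$ be the distance-$r$ indicator matrix and $M$ the indicator matrix of $\delta\ne0$. The defect is an entrywise function of $D$ and the matrices $\Delta_rA$. Criticality is an entrywise function of $D$, $M$ and the matrices $(M\circ\Delta_s)\Delta_t$, where $\circ$ is the entrywise product.

**Proposition 5.** *Let $X_i\ne K_2$ be a prime factor of $X$. Then $P(x,y)$ is the same projection for all edges $xy$ of direction $i$, and it commutes with every entry of $u$.*

*Proof.* We first find one sharp edge of direction $i$. Since $X_i$ is not a hypercube, it has a pair of nonzero defect. Choose one at minimal distance. Fixing the other coordinates gives a critical pair $(x,z)$ in $X$.

Suppose $d(x,z)=1$. Then $\kappa=1$, so $\alpha>0$ and $xz$ lies in a triangle. A triangle in a Cartesian product uses only one direction, so Lemma 4 applies with $k=2$.

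Suppose $d(x,z)=k\ge2$, and let $u_{xa}u_{zb}\ne0$. Then $(a,b)$ is critical and at distance $k$. If $a,b$ differed in both coordinates, then $(b_1,a_2)$ and $(a_1,b_2)$ would be vertices other than $b$ on geodesics from $a$ to $b$. This would give
$$\delta(a,b)=\delta\big(a,(b_1,a_2)\big)+\delta\big(a,(a_1,b_2)\big)=0,$$
a contradiction. So the geodesics from $a$ to $b$ use one direction, and Lemma 4 applies again. In both cases we obtain a sharp edge of direction $i$.

Next let $x'y'\mathrel\tau y'z'$. If $u_{x'a}u_{z'b}\ne0$, then $a,b$ have exactly one common neighbour. The ends of a two-step walk using both directions have two common neighbours. So Lemma 4 shows that $x'y'$ and $y'z'$ are sharp, with the same projection.

By Lemma 3 and Feder's theorem, all edges of direction $i$ are sharp with the same projection. Every vertex lies on such an edge, so Lemma 2 shows that this projection commutes with every entry of $u$. ∎

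## 4. Proofs of Theorem A and the Corollary

Let $u$ be the generating matrix of $\mathcal A=\mathcal A(X,Y)$. Let $A^X_i$ and $A^Y_j$ be the adjacency matrices of the individual directions, with the whole hypercube factor counted as direction 0. Put $p^x_{j,s}=\sum_{a:\,a_j=s}u_{xa}$.

**Step 1: central projections.** Apply Proposition 5 with $F_1=Y_j$ and $F_2$ the product of the other factors. We obtain central projections $c_{ij}$, for $i\ge1$ and $j\ge0$, such that $\widetilde{A^Y_j}(x,y)=c_{ij}$ on every edge of direction $i$. They satisfy $\sum_jc_{ij}=1$. Applying the same argument to $u^*$ gives central projections $c'_{ij}$, for $i\ge0$ and $j\ge1$, with $\sum_ic'_{ij}=1$.

Let $e$ be a minimal nonzero projection of the finite-dimensional unital algebra generated by all the $c_{ij}$ and $c'_{ij}$. In Steps 2 and 3 we work in $e\mathcal A$. There are maps $\sigma,\sigma'$ with $c_{i,\sigma(i)}=1$ for $i\ge1$ and $c'_{\sigma'(j),j}=1$ for $j\ge1$, and all the other $c_{ij},c'_{ij}$ are 0. By (1):

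> $(*)$ If $xy$ has direction $i$, $ab$ has direction $j$, and $u_{xa}u_{yb}\ne0$, then $j=\sigma(i)$ when $i\ge1$, and $i=\sigma'(j)$ when $j\ge1$.

We also use the following observation. If $x\sim y$ and $u_{xa}u_{yb}=0$ for all edges $ab$ of direction $j$, then $p^x_{j,s}p^y_{j,t}=0$ for $s\ne t$. Consequently,
$$p^x_{j,s}=p^y_{j,s}\quad\text{for all }s.\tag{6}$$

**Step 2: $\sigma$ is a permutation.** Suppose $\sigma(i)=0$ for some $i\ge1$. Choose $x,z$ differing only in coordinate $i$, with $\delta(x,z)\ne0$. Choose $a,b$ with $u_{xa}u_{zb}\ne0$. Applying $(*)$ and (6) along a path of direction $i$ gives $p^x_{j,s}=p^z_{j,s}$ for all $j\ge1$. Hence $a,b$ differ only in the hypercube coordinate, so $\delta(a,b)=0$. This contradicts the matching of defects.

Likewise $\sigma'$ never takes the value 0. For each edge $xy$, some $u_{xa}u_{yb}$ is nonzero, and the same holds for each edge $ab$. Thus $(*)$ shows that $\sigma$ and $\sigma'$ are mutually inverse. In particular $n=m$.

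Set $\sigma(0)=0$. Then $(*)$ says that $A^X_i$ and $A^Y_{\sigma(i)}$ are matched for every $i\ge0$.

**Step 3: factorization.** By (6), $p^x_{\sigma(i),s}$ depends only on $x_i$ and $s$. Call it $v^{(i)}_{x_i,s}$. Entries of different $v^{(i)}$ commute, since any two of them are sums of entries in a common row of $u$. Also,
$$u_{xa}=\prod_{i=0}^nv^{(i)}_{x_i,a_{\sigma(i)}}.\tag{7}$$

The entries of $v^{(i)}$ are projections, and its rows sum to 1. Symmetrically, $\sum_{x:\,x_i=r}u_{xa}$ is a projection $v'_{rs}$ depending only on $r$ and $s=a_{\sigma(i)}$, and the columns of $v'$ sum to 1. Summing $u_{xa}$ over all $x,a$ with $x_i=r$ and $a_{\sigma(i)}=s$ gives
$$\frac{|X|}{|X_i|}\,v^{(i)}_{rs}=\frac{|Y|}{|Y_{\sigma(i)}|}\,v'_{rs}.$$
Projections that are positive multiples of each other are equal. So $v^{(i)}$ is a magic unitary. In particular it is square, and the case $i=0$ gives $k=l$.

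Finally, sum the $(x,a)$ entries of $A^X_iu=uA^Y_{\sigma(i)}$ over all $a$ with $a_{\sigma(i)}=s$. This gives $A_{X_i}v^{(i)}=v^{(i)}A_{Y_{\sigma(i)}}$.

**Step 4: the isomorphism.** We have shown that $\mathcal A=0$ unless $k=l$ and $n=m$. Assume these equalities, and put
$$e_\sigma=\prod_{i\ge1}c_{i,\sigma(i)},\qquad B_\sigma=\bigotimes_{i=0}^n\mathcal A(X_i,Y_{\sigma(i)}).$$
Since $\sigma$ determines $\sigma'$, the nonzero $e_\sigma$, $\sigma\in S_n$, are exactly the minimal projections of Step 1. They sum to 1.

Step 3 gives unital \*-homomorphisms $B_\sigma\to e_\sigma\mathcal A$ sending the $i$-th generating matrix to $v^{(i)}$. Let $\Psi$ be their direct sum.

The map $\Phi$ is well defined. Indeed, its $\sigma$-component is given by a magic unitary that intertwines $A^X_i$ with $A^Y_{\sigma(i)}$ for each $i$. This also shows that $\Phi(e_\sigma)$ is the unit of $B_\sigma$. The $\sigma$-component of $\Phi(p^x_{\sigma(i),s})$ is the $(x_i,s)$ generator of the $i$-th tensor factor. Hence $\Phi\Psi=\mathrm{id}$. Equation (7) gives $\Psi\Phi=\mathrm{id}$. ∎

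**Proof of the Corollary.** In part 1, the nonzero summands correspond to $\sigma\in\prod_tS_{n_t}$, and $\mathcal A(Q_k,Q_k)=C(O_k^{-1})$. The matrix $\Phi(u)$ is the representation defining the product action of the stated quantum group [G, §6]. Thus $\Phi$ respects the coproducts.

Part 2 holds because a tensor product of unital C\*-algebras is nonzero exactly when all its factors are.

For part 3, suppose $X_i,X_j$ are quantum isomorphic but not isomorphic. Then $\mathcal A(X_i,X_j)$ is nonzero and has no character, so the summand for the transposition $(i\,j)$ is noncommutative. If there is no such pair, every nonzero summand is isomorphic to $C(O_k^{-1})\otimes\bigotimes_{i\ge1}C(\operatorname{Aut}^+X_i)$. The first factor is commutative exactly when $k\le1$. ∎

## 5. Proof of Theorem B

Let $(\widehat X,V,G)$ be $(Q_n,\mathbb F_2^n,N_{\mathcal C}^{-1})$ in case 1 and $(\frac12Q_n,E_n,SN_{\mathcal C}^{-1})$ in case 2. Put $X=\widehat X/\mathcal C$, and write $\bar a=a+\mathcal C$. In both cases, distinct vertices in the same coset have distance at least 5 in $\widehat X$.

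Identify words with subsets of $\{1,\dots,n\}$, and put $\chi_S(x)=(-1)^{S\cdot x}$. For $|S|=|T|$, let $v_{S,T}$ be the permanent of the $S\times T$ submatrix of $v$.

We use [BBC] and (a) in the following form [G, §§2, 4]. Magic unitaries $\hat u$ commuting with $A_{\widehat X}$ correspond bijectively to matrices $v$ satisfying the relations of $O_n^{-1}$ in case 1, or of $SO_n^{-1}$ in case 2. The correspondence is
$$\sum_{a\in V}\hat u_{xa}\chi_T(a)=\sum_{|S|=|T|}\chi_S(x)\,v_{S,T}\qquad(x\in V).\tag{8}$$

### 5.1. Untwisting

We use a concrete form of the cocycle twist of [BBC]. Let $\gamma_1,\dots,\gamma_n$ be anticommuting self-adjoint unitary matrices, and let $\gamma_S$ be their ordered product over $S$. If $v$ satisfies the relations of $O_n^{-1}$, then the elements
$$g_{ij}=v_{ij}\otimes\gamma_i\otimes\gamma_j$$
are self-adjoint, commute, and form an orthogonal matrix. Their joint spectrum $\Sigma(v)$ is a subset of $O_n$. Expanding determinants gives
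$$\det g_{S,T}=v_{S,T}\otimes\gamma_S\otimes\gamma_T.\tag{9}$$
In particular, each $v_{S,T}$ commutes or anticommutes with each $v_{ij}$.

Regard $\mathcal C$ as a group of diagonal sign matrices, and let $N_{\mathcal C}$ be its normalizer in $O_n$. The joint eigenspaces of $\mathcal C$ are the coordinate subspaces of the blocks. So $N_{\mathcal C}$ consists of the orthogonal block-monomial matrices with pattern in $\Pi$.

On $N_{\mathcal C}$, the indicator of pattern $\pi$ is $\prod_j\sum_{i\in\pi I(j)}g_{ij}^2$. Also $g_{ij}^2=v_{ij}^2\otimes1\otimes1$, and $v_{ij}^2$ commutes with all entries of $v$. So if $\Sigma(v)\subseteq N_{\mathcal C}$, the same expressions in $v$ are central projections that split $v$ according to patterns. It follows that
$$v\text{ defines a representation of }C(N_{\mathcal C}^{-1})\iff\Sigma(v)\subseteq N_{\mathcal C}.\tag{10}$$

Let $\omega_T$ be the standard basis of the exterior algebra $\Lambda\mathbb R^n$. The fixed space of $\mathcal C$ is $W=\operatorname{span}\{\omega_T:T\in\mathcal C^\perp\}$, and $N_{\mathcal C}$ preserves it. Put
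$$\mathcal T=\{T\in\mathcal C^\perp:|T|\ne n/2\},\qquad W_0=\operatorname{span}\{\omega_T:T\in\mathcal T\}.$$

**Lemma 6.** *The pointwise stabilizer of $W_0$ in $O_n$ is $\mathcal C$. Hence every element of $O_n$ preserving $W_0$ lies in $N_{\mathcal C}$, and $N_{\mathcal C}/\mathcal C$ acts faithfully on $W$.*

*Proof.* First, $\mathcal T$ spans $\mathcal C^\perp$. Otherwise some $y\notin\mathcal C$ is orthogonal to $\mathcal T$. Using $(n-2|T|)^2=\sum_{i,j}\chi_T(\epsilon_i+\epsilon_j)$, we would get
$$\begin{aligned}0&=\frac1{|\mathcal C^\perp|}\sum_{T\in\mathcal C^\perp}\big(1-\chi_T(y)\big)(n-2|T|)^2\\&=\#\{(i,j):\epsilon_i+\epsilon_j\in\mathcal C\}-\#\{(i,j):\epsilon_i+\epsilon_j\in y+\mathcal C\}.\end{aligned}$$
Since $d(\mathcal C)\ge5$, the first count is $n$ and the second is at most 2, a contradiction.

Now let $h\in O_n$ fix $\omega_T$ for all $T\in\mathcal T$. Then $h$ preserves each $\mathbb R^T$ and its orthogonal complement. For $i\ne j$, some $T\in\mathcal T$ contains exactly one of $i,j$, because $\epsilon_i+\epsilon_j\notin\mathcal C$. So $h$ is diagonal, and then $h\in\mathcal T^\perp=\mathcal C$. ∎

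### 5.2. Lifting

The next lemma is a quantum analogue of lifting automorphisms to a universal cover. For the classical theory of graphs covered by cubes, see [BDFP].

**Lemma 7.** *Let $u$ be a magic unitary on a Hilbert space $H$ commuting with $A_X$. There are a magic unitary $\hat u$ on a Hilbert space $K$, commuting with $A_{\widehat X}$, and an injective linear map $J\colon H\to K$, such that*
$$\sum_{c\in\mathcal C}\hat u_{x,a+c}\,J=J\,u_{\bar x\bar a}.\tag{11}$$
*Moreover, the spaces $\hat u_{0a}JH$ span $K$.*

*Proof.* Put $K_x=\bigoplus_{a\in V}u_{\bar x\bar a}H$. For $d(x,z)\le2$, define $U_{xz}\colon K_z\to K_x$ by the blocks
$$U_{xz}(a,b)=\begin{cases}u_{\bar x\bar a}u_{\bar z\bar b}&\text{if }d(a,b)\le2,\\0&\text{otherwise.}\end{cases}$$
Clearly $U_{xz}^*=U_{zx}$. The distance assumption gives $U_{xx}=1$. It also shows that, for $x\sim y$, the block $U_{xy}(a,b)$ vanishes unless $a\sim b$.

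If $d(a,b)\le2$, the common neighbours of $a,b$ map bijectively to those of $\bar a,\bar b$. Indeed, the lifts of a common neighbour adjacent to $a$ and to $b$ have distance at most 4, so they coincide. Summing over the middle vertex therefore gives
$$U_{xy}U_{yz}=U_{xz}\qquad(x\sim y\sim z).$$
So the edge operators are unitary, and their product around any closed walk of length at most 4 is 1.

The group $V$ has a presentation on its Cayley generators with relators of length at most 4. In case 1, take squares and commutators. In case 2, add the relations $s_{ij}s_{jk}=s_{ik}$, where $s_{ij}=\epsilon_i+\epsilon_j$. Hence the product around every closed walk is 1. We may thus define $U_{xz}$ for all $x,z$ by multiplying along any walk.

Let $R_a$ denote projection onto the $a$-th summand. Put $K=K_0$ and
$$\hat u_{xa}=U_{0x}R_aU_{x0}.$$
These are projections, each row sums to 1, and $\hat u_{xa}\hat u_{zb}=0$ whenever $U_{xz}(a,b)=0$.

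Fix $x$ and $b$. The projections $\hat u_{yb}$, $y\sim x$, are therefore pairwise orthogonal and dominated by $\sum_{a\sim b}\hat u_{xa}$. So $(A_{\widehat X}\hat u)_{xb}\le(\hat uA_{\widehat X})_{xb}$. Summed over $b$, both sides give the valency, so equality holds.

It follows that the column sums of $\hat u$ form a harmonic function on the connected graph $\widehat X$, and hence are constant. Their total is $|V|$, so each is 1.

Finally, define $J_x\eta=(u_{\bar x\bar a}\eta)_{a\in V}$. Then $U_{xy}J_y=J_x$ on edges, and $\sum_cR_{a+c}J_x=J_xu_{\bar x\bar a}$. So the injective map $J=J_0$ satisfies (11). The space $\hat u_{0a}JH$ is the $a$-th summand of $K$. ∎

### 5.3. Completion of the proof

**The action.** Let $v$ be the generating matrix of $G$. Since $N_{\mathcal C}$ preserves $W$, equations (9) and (10) give $v_{S,T}=0$ for $T\in\mathcal C^\perp$ and $S\notin\mathcal C^\perp$. By (8), the action of $G$ on $\widehat X$ preserves the subalgebra of $\mathcal C$-invariant functions. On this subalgebra $A_{\widehat X}$ acts as $A_X$. We obtain a \*-homomorphism respecting coproducts,
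$$\varphi\colon C(\operatorname{Aut}^+X)\to C(G),\qquad u_{\bar x\bar a}\mapsto\sum_{c\in\mathcal C}\hat u_{x,a+c}.$$

**Injectivity.** Represent $C(\operatorname{Aut}^+X)$ faithfully on $H$ and apply Lemma 7. In this step, let $v$ be the matrix corresponding to the resulting $\hat u$. For $T\in\mathcal T$, equations (8) and (11) give
$$\sum_{|S|=|T|}\chi_S(x)\,v_{S,T}J=J\sum_{\bar a}\chi_T(a)\,u_{\bar x\bar a}.$$
The right side is $\mathcal C$-invariant in $x$. The characters on the left are distinct on $V$, since $|T|\ne n/2$. Thus $v_{S,T}J=0$ for $S\notin\mathcal C^\perp$.

The kernel of $v_{S,T}$ is invariant under every $v_{ij}$, because these operators commute or anticommute with $v_{S,T}$. It is therefore invariant under every $\hat u_{0a}$, and so equals $K$.

By (9), every element of $\Sigma(v)$ preserves $W_0$. By Lemma 6 and (10), $v$ defines a representation $\rho$ of $C(G)$. Equation (11) gives $\rho(\varphi(b))J=Jb$ for every $b\in C(\operatorname{Aut}^+X)$. Hence $\varphi$ is injective.

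**The image.** Let $v$ again be the generating matrix of $G$, and let $\mathcal B$ be the Hopf \*-algebra generated by the entries of $\varphi(u)$. We claim that $\mathcal B$ is generated by the $v_{S,T}$ with $S,T\in\mathcal C^\perp$. In case 1 this is immediate from (8).

In case 2, these elements generate the same algebra as the magic unitary $u'$ through which $G$ acts on $Q_n/\mathcal C$. Since $\operatorname{per}v=1$, the matrix $u'$ is block diagonal with respect to parity, and its even block is $\varphi(u)$. Let $A$ be the adjacency matrix of $Q_n/\mathcal C$. This graph has valency $n\ge5$, and distinct vertices have at most two common neighbours. So, for odd $x,a$,
$$u'_{xa}=\prod_{b\sim a}(u'A)_{xb}=\prod_{b\sim a}(Au')_{xb}\in\mathcal B.$$
This proves the claim. In particular, $\mathcal B\subseteq\mathcal O(G/\mathcal C)$.

Conversely, let $\mu$ be a monomial with bidegree $(S_0,T_0)\in\mathcal C^\perp\times\mathcal C^\perp$. Evaluated on $N_{\mathcal C}$, it defines a representative function on the compact group $N_{\mathcal C}/\mathcal C$. The coefficients of a faithful orthogonal representation generate all representative functions. By Lemma 6, $\mu$ therefore agrees on $N_{\mathcal C}$ with a polynomial in the minors indexed by $S,T\in\mathcal C^\perp$.

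The group $N_{\mathcal C}$ is stable under left and right multiplication by all diagonal sign matrices. Taking the homogeneous component for this action, we may assume that every term of the polynomial has bidegree $(S_0,T_0)$.

Now substitute $g_{ij}=v_{ij}\otimes\gamma_i\otimes\gamma_j$, which is allowed by (10). Every term has the same invertible factor $\gamma_{S_0}\otimes\gamma_{T_0}$, up to sign. Cancelling it and using (9) expresses $\mu(v)$ as a polynomial in the $v_{S,T}$ with $S,T\in\mathcal C^\perp$. Thus $\mathcal B=\mathcal O(G/\mathcal C)$, which proves parts 1 and 2.

**Quantum symmetry.** Distinct coordinates $i,j$ lie in the same block exactly when $\epsilon_i+\epsilon_j\in\mathcal C^\perp$. If all blocks are singletons, $C(G)$ is commutative. Otherwise, say $1$ and $2$ lie in one block. For every $\theta$, the matrix
$$\begin{pmatrix}\gamma_1\cos\theta&\gamma_2\sin\theta\\ \gamma_2\sin\theta&\gamma_1\cos\theta\end{pmatrix}\oplus1_{n-2}$$
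has permanent 1 and defines a representation of $C(G)$. Thus $v_{11}^2\in\mathcal O(G/\mathcal C)$ has infinite spectrum. So $\operatorname{Aut}^+X$ is not the finite group $\operatorname{Aut}X$. ∎

## 6. Examples

1. **Mixed Hamming graphs.** The product with $n_m$ factors $K_m$ has quantum automorphism group $O_{n_2}^{-1}\times\prod_{m\ge3}S_m^+\wr S_{n_m}$.

2. **Standard Cayley graphs of all finite abelian groups.** The cycles $C_m$, $m\ne4$, are prime and have dihedral quantum automorphism group $D_m$ [BB, Corollary 3.1], while $C_4=Q_2$. So the Cayley graph of $\prod_{m\ge2}\mathbb Z_m^{n_m}$, with the standard generators and their inverses, has quantum automorphism group
$$O_{n_2+2n_4}^{-1}\times\prod_{m\ne2,4}D_m\wr S_{n_m}.$$

3. **Doob graphs.** The Shrikhande graph $\mathrm{Sh}$ is prime and has no quantum symmetry [S2]. Hence
$$\operatorname{Aut}^+(\mathrm{Sh}^{\square a}\square K_4^{\square b})\cong(\operatorname{Aut}\mathrm{Sh}\wr S_a)\times(S_4^+\wr S_b).$$

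4. **The prism over the octahedron** has quantum automorphism group $\mathbb Z_2\times(\mathbb Z_2\wr_*S_3)$. This is the entry $K_2\square C_6(2)$ in the table of [Sch].

5. **Codes.** For even $n\ge10$, the halved folded $n$-cube has quantum automorphism group $PSO_n^{-1}$. The coset graphs of the binary Golay codes of lengths 23 and 24 have no quantum symmetry.
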